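\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Number of real forms]{The number of real forms\\ of a variety of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in each dimension and up to a constant factor, the maximal number of real forms of a canonically polarized manifold of volume at most $v$. It is $v/\log v$ for all real forms and $\sqrt v$ for real forms with real points.
\end{abstract}

\maketitle

\section*{Introduction}

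One complex variety may be defined over the real numbers in several different ways, and it is a classical problem to bound their number in terms of the numerical invariants of the variety.

Let $X$ be a nonsingular complex projective variety. Its \emph{real structures} are its anti-holomorphic involutions, and its \emph{real forms} are the classes of real structures under conjugation by $\Aut X$. We write $X^c$ for the set of fixed, or \emph{real}, points of a real structure $c$. Three numbers are of interest to us:
\begin{itemize}
\item the number $\nu(X)$ of real forms of $X$;
\item the number $\nu^+(X)$ of real forms having real points;
\item the total number $\beta(X)=\sum_c b_0(X^c)$ of real components, where $c$ runs over all real structures, conjugate or not.
\end{itemize}

For curves of genus $g\ge2$ the basic results are due to S.~Natanzon \cite{Na1}, \cite{Na2}. He proved that
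$$
\nu^+\le 2(\sqrt g+1),\qquad \beta\le 42(g-1),
$$
and that the first bound is attained for infinitely many $g$. Later E.~Bujalance, G.~Gromadzki, and M.~Izquierdo \cite{BGI} refined it genus by genus. These results, together with bounds for the forms without real points, are surveyed in \cite{BCGG}.

In higher dimensions the number of real forms can be infinite (J.~Lesieutre \cite{Le}), and this happens already for surfaces (T.-C.~Dinh and K.~Oguiso \cite{DO}). For varieties of general type it is finite, since $\nu(X)\le|\Aut X|$; further bounds in terms of the automorphism group are given by G.~van der Geer and X.~Yu \cite{GY}. The role of the genus is now played by the canonical volume $\vol X$, which equals $K_X^n$, $n=\dim X$, when $K_X$ is nef. The order of $\Aut X$ is at most linear in the volume (G.~Xiao \cite{Xi} for surfaces; C.~Hacon, J.~McKernan, and C.~Xu \cite{HMX1} in general). This gives a linear bound for $\nu$ and $\nu^+$. To our knowledge, no better order of growth was established for either of them in any dimension $n\ge2$.

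In this paper we find the true orders of growth. We prove that \emph{for canonically polarized manifolds of any fixed dimension
$$
\nu^+=O\bigl(\sqrt{\vol}\bigr),\qquad
\nu=O\Bigl(\frac{\vol}{\log\vol}\Bigr),\qquad
\beta=O(\vol),
$$
and none of the three orders can be lowered} (Theorems \ref{nonempty}, \ref{all}, and \ref{growth}). The same holds for all surfaces of general type. The second estimate is valid for arbitrary varieties of general type. So are the other two, but then our constants depend also on the Cartier index of the canonical model.

For curves, one can apply the Harnack inequality to the quotient by the automorphism group and control that quotient by the Riemann--Hurwitz formula. In higher dimensions the quotient is singular and no such formula for its Betti numbers is available. Instead, we remove from the canonical model the Jacobian divisor of $n+1$ invariant pluricanonical forms. The complement is nonsingular and affine, and the group acts freely on it. Therefore the Betti numbers of its quotient can be estimated through Euler characteristics, which are divided by the order of the group. The lower bounds come from Galois coverings with group $(\mathbb Z/2\mathbb Z)^k$. We describe their real structures by signs of the branch equations, as V.~Kharlamov and Vik.~Kulikov \cite{KK} did for Campedelli surfaces.

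Section 1 fixes notation and states the known results we rely on. Section 2 deals with the complement of the Jacobian divisor and its quotient. The upper bounds are proved in Section 3, and Section 4 contains the examples showing that their orders are exact. A few complements and open points are discussed in Section 5.

\section{Varieties of general type and their symmetries}

\subsection{The canonical model and the Klein group}\label{notation}
Throughout, $X$ is a nonsingular connected complex projective variety of general type, $\dim X=n\ge1$. Its canonical ring
$$
R=\bigoplus_{q\ge0}R_q,\qquad R_q=H^0(X,qK_X),
$$
is normal and finitely generated \cite{BCHM}. The canonical model $X_{can}=\Proj R$ has canonical singularities and an ample $\mathbb Q$-Cartier canonical divisor $K$, and $\vol X=K^n$. The space $R_q$ is also the space of regular $q$-canonical forms on the nonsingular locus of $X_{can}$. The \emph{index} of $X$ is the least $r\ge1$ such that $rK$ is Cartier. It equals $1$ if $X$ is birational to a nonsingular projective variety with nef canonical class, in particular if $K_X$ is ample or $n\le2$.

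Denote by $\Kl X$ the finite group formed by the holomorphic and the anti-holomorphic automorphisms of $X$. It acts on $R$, an anti-holomorphic $\gamma$ acting by $\sigma\mapsto\overline{\gamma^*\sigma}$, and hence it acts on $X_{can}$. All real structures lie in one coset of $\Aut X$, so that
\begin{equation}\label{trivial}
\nu^+(X)\le\nu(X)\le|\Aut X|.
\end{equation}
Two real structures conjugate in $\Kl X$ define the same real form, because $\gamma c\gamma^{-1}=(\gamma c)c(\gamma c)^{-1}$. Each component of $X^c$ is a real $n$-manifold and is Zariski dense in $X$.

Betti numbers $b_i$ are taken with coefficients in $\mathbb Z/2\mathbb Z$. Their sum is denoted by $b_*$ and the Euler characteristic by $e$.

\subsection{Two effective theorems}
For a subgroup $G\subset\Aut X$, write $K_X$ as the pull-back of $K_{X/G}+\Delta$. The pair $(X/G,\Delta)$ is klt, the coefficients of $\Delta$ have the form $1-1/i$, and $R_q^G=H^0(X/G,\lfloor q(K_{X/G}+\Delta)\rfloor)$. Thus the effective birationality theorem of \cite{HMX1}, \cite[Theorem 1.3]{HMX2} takes the following form.

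\begin{thm}\label{hmx}
There is $m=m(n)$ such that, for any $X$ and any subgroup $G\subset\Aut X$, the space $R_m^G$ of invariant $m$-canonical forms maps $X/G$ birationally onto its image. \qed
\end{thm}

The second theorem is due to J.~Koll\'ar \cite[Theorem 1.1 and Lemma 1.2]{Ko}.

\begin{thm}\label{kollar}
There is $a=a(n,r)$ such that $aK$ is a very ample Cartier divisor on $X_{can}$ for any $X$ of dimension $n$ and index $r$. \qed
\end{thm}

The letters $m$ and $a$ keep this meaning in Sections 2 and 3.

\subsection{Topology of affine varieties}\label{affine}
Let $Z$ be a nonsingular complex affine variety of pure dimension $d\ge1$. We need four standard facts.
\begin{itemize}
\item[(A)] $b_i(Z)=0$ for $i>d$ (the Andreotti--Frankel theorem).
\item[(B)] If $f:Z\to\mathbb P^N$ has finite fibers and $H$ is a general hyperplane, then $b_i(Z)\le b_i(f^{-1}(H))$ for $i<d$. This follows from the Lefschetz theorem of \cite[Part II, 1.2]{GM}.
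\item[(C)] If $Z$ is closed in $\mathbb C^N$ and $\ell$ is a general affine-linear function, then $\ell|_Z$ has finitely many critical points, all nondegenerate, and their number is $(-1)^d\bigl(e(Z)-e(Z\cap\{\ell=0\})\bigr)$; see \cite{STV}.
\item[(D)] If $Z$ is defined over $\mathbb R$, then $b_*(Z(\mathbb R))\le b_*(Z)$ (the Smith--Thom inequality, see \cite{DK}).
\end{itemize}

\section{The complement of a Jacobian divisor}

\subsection{Jacobians of pluricanonical forms}
Let $s_0,\dots,s_n\in R_q$. In local coordinates $z_1,\dots,z_n$ write $s_i=f_i\,(dz)^q$, where $dz=dz_1\wedge\dots\wedge dz_n$. Let $D$ be the determinant with rows $(f_i,\partial f_i/\partial z_1,\dots,\partial f_i/\partial z_n)$, $0\le i\le n$. The identity
\begin{equation}\label{jac}
D\,(dz)^{(n+1)q+1}=s_0^{n+1}\,d\frac{s_1}{s_0}\wedge\dots\wedge d\frac{s_n}{s_0}
\end{equation}
shows that its left-hand side is a well defined element
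$$
\Jac(s_0,\dots,s_n)\in R_{(n+1)q+1}.
$$
This operation commutes with the action of $\Kl X$.

In the rest of this section we assume that $X$ has a real structure, and we put $G=\Aut X$. All anti-holomorphic elements of $\Kl X$ induce the same anti-linear involution of $R_m^G$, and the fixed vectors of this involution span $R_m^G$. By Theorem \ref{hmx}, we can pick among these vectors $s_0,\dots,s_n$ such that $s_1/s_0,\dots,s_n/s_0$ are algebraically independent. Then
$$
J=\Jac(s_0,\dots,s_n)\in R_{(n+1)m+1}
$$
is nonzero and invariant under $\Kl X$.

For a nonzero $\sigma\in R_q$, $q>0$, denote by $W_\sigma$ the affine open subset $\{\sigma\ne0\}$ of $X_{can}$. Put $W=W_J$. This set is invariant under $\Kl X$.

\begin{prop}\label{free}
The map $s=(s_0:\dots:s_n)$ is an \'etale morphism $W\to\mathbb P^n$. The variety $W$ is nonsingular, and $G$ acts on it freely.
\end{prop}

\begin{proof}
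We use purity of ramification: a morphism from a normal variety to a nonsingular one which is \'etale outside a closed subset of codimension at least $2$ is \'etale everywhere \cite[Tag 0EA4]{St}.

Consider the normal variety $\widehat W=\Spec R[J^{-1}]$. The fibers of $\widehat W\to W$ are the orbits of $\mathbb C^*$, and all of them are one-dimensional. Over the nonsingular locus of $W$, the variety $\widehat W$ is the total space of the anticanonical bundle without its zero section. There, in local coordinates $(z,u)$, the morphism $\widehat s=(s_0,\dots,s_n):\widehat W\to\mathbb C^{n+1}$ has components $u^mf_i(z)$. Its Jacobian determinant is $\pm m\,u^{(n+1)m-1}D(z)$, which does not vanish. By purity, $\widehat s$ is \'etale.

The set $\widehat s^{\,-1}(0)$ is therefore finite. It is also a union of orbits, so it is empty, and $s$ is a morphism. By (\ref{jac}), $s$ is \'etale on the nonsingular locus of $W$. Using purity once more, we see that $s$ is \'etale and hence $W$ is nonsingular.

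If $g\in G$ fixes a point $w\in W$, then the relation $s\circ g=s$ forces $g$ to be the identity near $w$. Thus $g=1$.
\end{proof}

\subsection{Euler characteristics}

\begin{lem}\label{euler}
Let $\sigma\in R_q$ be nonzero and divisible by $J$, and let $Q=(n+1)aq+1$. Then
$$
|e(W_\sigma)|\le(n+1)(aQ)^n\vol X.
$$
\end{lem}

\begin{proof}
The variety $W_\sigma\subset W$ is nonsingular. Since $aqK$ is very ample, a basis of the space of functions $\tau/\sigma^a$, $\tau\in R_{aq}$, embeds $W_\sigma$ as a closed subvariety into an affine space. The restrictions of the affine-linear functions to $W_\sigma$ are precisely the functions $\tau/\sigma^a$.

Take general functions $\ell_1,\dots,\ell_n$ of this kind, and put
$$
Z_i=W_\sigma\cap\{\ell_1=\dots=\ell_i=0\},\qquad 0\le i\le n.
$$
These intersections are transversal. For $i<n$, let $\Sigma_i$ be the set of critical points of $\ell_{i+1}$ on $Z_i$, and let $\Sigma_n=Z_n$. By \ref{affine}(C),
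$$
|e(W_\sigma)|\le|\Sigma_0|+\dots+|\Sigma_n|.
$$

Fix $i<n$, and choose affine-linear functions $y_1,\dots,y_{n-i}$ which are local coordinates on $Z_i$ at every point of $\Sigma_i$. For $1\le p\le n-i$ consider the $n$-form
$$
\omega_p=d\ell_1\wedge\dots\wedge d\ell_{i+1}\wedge\bigwedge_{j\ne p}dy_j.
$$
In the coordinates $\ell_1,\dots,\ell_i,y_1,\dots,y_{n-i}$ its coefficient is $\pm\partial\ell_{i+1}/\partial y_p$. Hence every point of $\Sigma_i$ is an isolated solution of the $n$ equations
$$
\ell_1=\dots=\ell_i=0,\qquad \omega_1=\dots=\omega_{n-i}=0.
$$
Now $\sigma^a\ell_j\in R_{aq}$, and $\sigma^{a(n+1)}\omega_p\in R_Q$ by (\ref{jac}). So $\Sigma_i$ consists of isolated common zeros of $n$ elements of $R$ of degree at most $Q$. The same is true of $\Sigma_n$.

The $a$-th powers of these elements are sections of very ample line bundles on $X_{can}$. The number of their isolated common zeros does not exceed the intersection number of the bundles \cite[Theorem 12.2]{Fu}. Therefore $|\Sigma_i|\le(aQ)^nK^n$.
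\end{proof}

\subsection{Betti numbers of the quotient}
By Proposition \ref{free}, $U=W/G$ is a nonsingular affine variety, the projection $W\to U$ is an unramified covering of degree $|G|$, and $s$ descends to an \'etale morphism $U\to\mathbb P^n$.

\begin{prop}\label{betti}
There is a constant $C=C(n,r)$ such that
$$
b_*(U)\le C\,\frac{\vol X}{|G|}.
$$
\end{prop}

\begin{proof}
Let $t_1,\dots,t_n$ be general linear combinations of $s_0,\dots,s_n$. Put
$$
W_k=W\cap\{t_1=\dots=t_k=0\},\qquad U_k=W_k/G,\qquad 0\le k\le n.
$$
The Euler characteristic of complex varieties is additive, so
$$
|G|\,e(U_k)=e(W_k)=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\,e(W_{Jt_I}),
\qquad t_I=\prod_{i\in I}t_i.
$$
The degree of $Jt_I$ is at most $(2n+1)m+1$. By Lemma \ref{euler},
\begin{equation}\label{eU}
|e(U_k)|\le C'\vol X/|G|,
\end{equation}
where $C'$ depends only on $n$ and $r$.

Each $U_k$ is affine and \'etale over $\mathbb P^{n-k}$, and for $k<n$ the variety $U_{k+1}$ is the inverse image of a general hyperplane. Put $d=n-k$. By \ref{affine}(A) and \ref{affine}(B),
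$$
b_d(U_k)\le|e(U_k)|+\sum_{i<d}b_i(U_k),\qquad
\sum_{i<d}b_i(U_k)\le b_*(U_{k+1}).
$$
Thus $b_*(U_k)\le|e(U_k)|+2b_*(U_{k+1})$. The set $U_n$ is finite, so $b_*(U_n)=e(U_n)$. Together with (\ref{eU}), this gives the statement with $C=2^{n+1}C'$.
\end{proof}

\section{Upper bounds}

\subsection{Real forms with real points}

\begin{thm}\label{nonempty}
Let $X$ be a variety of general type of dimension $n$ and index $r$, and let $C=C(n,r)$ be as in Proposition \ref{betti}. Then
\begin{itemize}
\item[($i$)] $\beta(X)\le C\vol X$;
\item[($ii$)] $\nu^+(X)\cdot|\Aut X|\le C\vol X$;
\item[($iii$)] $\nu^+(X)\le\sqrt{C\vol X}$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $X$ has a real structure, and we keep the notation of Section 2. All anti-holomorphic elements of $\Kl X$ induce one and the same real structure on $U$. By \ref{affine}(D) and Proposition \ref{betti},
\begin{equation}\label{b0}
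b_0(U(\mathbb R))\le C\vol X/|G|.
\end{equation}

A point $w\in W$ lies over $U(\mathbb R)$ exactly when it is fixed by an anti-holomorphic element $c\in\Kl X$. Since $G$ acts freely, such an element is unique and $c^2=1$. Hence the inverse image of $U(\mathbb R)$ is the disjoint union of the sets $W^c$ over all real structures $c$ of $X$. These sets are closed and finite in number, and
\begin{equation}\label{cover}
\coprod_c W^c\longrightarrow U(\mathbb R)
\end{equation}
is a covering of degree $|G|$.

Next, $b_0(X^c)\le b_0(W^c)$. Indeed, the equivariant birational map from $W$ to $X$ is defined outside a $c$-invariant closed subset of codimension at least $2$. The real points of that subset do not disconnect any component of the $n$-manifold $W^c$. So each component of $W^c$ is mapped into a single component of $X^c$. Every component of $X^c$ is reached, since it is Zariski dense.

Now (\ref{cover}) gives $\beta(X)\le|G|\,b_0(U(\mathbb R))$, and ($i$) follows from (\ref{b0}).

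If $X^c\ne\varnothing$, then $W^c\ne\varnothing$, and the image of $W^c$ is a nonempty union of components of $U(\mathbb R)$. Suppose that the images of $W^c$ and $W^{c'}$ meet. Then $gw\in W^{c'}$ for some $w\in W^c$ and $g\in G$, and the uniqueness noted above gives $c'=gcg^{-1}$. Therefore $\nu^+(X)\le b_0(U(\mathbb R))$, which proves ($ii$).

Statement ($iii$) follows from ($ii$) and (\ref{trivial}).
\end{proof}

\begin{cor}
There is an absolute constant $C$ such that every surface of general type has at most $C\sqrt{K^2}$ real forms with real points, where $K^2$ is computed on the minimal model. \qed
\end{cor}

\subsection{Generators of groups of automorphisms}
Real forms without real points are not seen on $U(\mathbb R)$, and we count them by means of group theory. Denote by $\rk T$ the least number of generators of a group $T$.

\begin{lem}\label{generators}
There is a constant $C_1=C_1(n)$ such that
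$$
(\rk T+1)\,|T|\le C_1\vol X
$$
for any $X$ of dimension $n$ and any subgroup $T\subset\Aut X$.
\end{lem}

\begin{proof}
After a $T$-equivariant modification of $X$, we may assume that the moving part $M$ of the linear system $R_m^T$ is free. By Theorem \ref{hmx}, it defines a generically finite morphism of degree $|T|$. Hence $M$ is nef and big, and
\begin{equation}\label{order}
1\le|T|\le M^n\le m^n\vol X.
\end{equation}
Let $X_i$ be the intersection of $i$ general members of this free system, and let $\Gamma=X_{n-1}$. By Bertini's theorems, $\Gamma$ is a nonsingular connected curve. It is $T$-invariant and meets the open set where $T$ acts freely, so $T$ acts on it faithfully. Let $g$ be its genus.

By Kawamata--Viehweg vanishing, $H^1(X_i,K_{X_i}+(n-i-1)M)=0$ for $i\le n-2$. Therefore the restriction
$$
H^0(X,K_X+nM)\longrightarrow H^0(\Gamma,K_\Gamma+M)
$$
is surjective, and $h^0(K_X+nM)\ge g-1+M^n\ge g$. Put $L=K_X+(n+1)M$. If $g>0$, then $L-M$ is linearly equivalent to an effective divisor, so the image of $X$ under $|L|$ has dimension $n$. The degree of this image is at least $h^0(L)-n$ and at most the volume of $L$. Thus, in all cases,
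\begin{equation}\label{genus}
g\le\bigl((n+1)m+1\bigr)^n\vol X+n.
\end{equation}

Let $h$ be the genus of $\Gamma/T$, and let $b$ be the number of branch points of $\Gamma\to\Gamma/T$. Then $\rk T\le2h+b$. The Riemann--Hurwitz formula gives $2g-2\ge|T|(2h-2+b/2)$, so that
$$
|T|\rk T\le4g+4|T|.
$$
It remains to apply (\ref{order}) and (\ref{genus}). The additive constant in (\ref{genus}) is absorbed because $\vol X\ge m^{-n}$.
\end{proof}

\subsection{Cyclic subgroups of $2$-groups}

\begin{lem}\label{twogroup}
If a nontrivial finite $2$-group $S$ has $k$ conjugacy classes of cyclic subgroups, then
$$
k\log_2k\le5\,|S|\rk S.
$$
\end{lem}

\begin{proof}
The number $k$ equals the number of irreducible representations of $S$ over $\mathbb Q$, see \cite[13.1]{Se1}. Each of them occurs in $\mathbb Q[S]$, so the sum of their dimensions is at most $|S|$. Hence at least $k/2$ of them have dimension at most $\rho=\lfloor2|S|/k\rfloor$. Adding trivial summands, we get at least $k/2$ pairwise non-conjugate homomorphisms $S\to GL_\rho(\mathbb Q)$.

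Every finite $2$-subgroup of $GL_\rho(\mathbb Q)$ is conjugate to a subgroup of one fixed group $P$, whose order is given by Minkowski's formula
$$
\log_2|P|=\rho+\lfloor\rho/2\rfloor+\lfloor\rho/4\rfloor+\dots\le2\rho;
$$
see \cite[\S1]{Se2}. There are at most $|P|^{\rk S}$ homomorphisms $S\to P$. Therefore
$$
\log_2k-1\le2\rho\rk S\le4\,|S|\rk S/k.
$$
Since $k\le|S|$ and $\rk S\ge1$, the lemma follows.
\end{proof}

\subsection{All real forms}

\begin{thm}\label{all}
For any variety $X$ of general type of dimension $n$ which has a real structure,
$$
\nu(X)\log_2\nu(X)\le10\,C_1(n)\vol X.
$$
\end{thm}

\begin{proof}
As is customary for curves, we pass to a Sylow $2$-subgroup $S$ of $\Kl X$ (cf.\ \cite{BCGG}, \cite{GY}). Every real structure is conjugate in $\Kl X$ to an element of $S$. By subsection \ref{notation}, different real forms give non-conjugate subgroups of order $2$ in $S$.

The subgroup $T=S\cap\Aut X$ has index $2$ in $S$. By Lemma \ref{generators},
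$$
|S|\rk S\le2\,|T|(\rk T+1)\le2C_1\vol X.
$$
Now apply Lemma \ref{twogroup}.
\end{proof}

\section{Varieties with many real forms}

\subsection{Galois coverings with group $(\mathbb Z/2\mathbb Z)^k$}\label{coverings}
Let $f_1,\dots,f_k$ be real homogeneous polynomials in $x_0,\dots,x_n$ of degrees $2d_1,\dots,2d_k$. Assume that all $d_i\ge2$, that $d=\sum d_i>n+1$, and that the coefficients of all the $f_i$ are algebraically independent over $\mathbb Q$. The hypersurfaces $B_i=\{f_i=0\}$ are then nonsingular, and their union $B$ has normal crossings. The equations
$$
u_i^2=f_i(x),\qquad i=1,\dots,k,
$$
define a nonsingular connected variety $X$ in the total space of $\bigoplus\mathcal O_{\mathbb P^n}(d_i)$. The projection $\pi:X\to\mathbb P^n$ is a Galois covering with group $G=(\mathbb Z/2\mathbb Z)^k$. Its canonical class $K_X=\pi^*\mathcal O(d-n-1)$ is ample, and
\begin{equation}\label{volume}
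\vol X=2^k(d-n-1)^n.
\end{equation}

\begin{lem}\label{aut}
One has $\Aut X=G$. If $n\ge2$, then $X$ is simply connected.
\end{lem}

\begin{proof}
Let $n\ge2$. A general plane section of $B$ is nodal. By the Fulton--Deligne theorem \cite{De} and Zariski's theorem on plane sections, the group $\pi_1(\mathbb P^n\setminus B)$ is abelian and is generated by meridians $\gamma_1,\dots,\gamma_k$ of the $B_i$. The kernel of its map to $G$ is generated by the $\gamma_i^2$. These lift to meridians of the ramification divisors and become trivial in $X$. Hence $\pi_1(X)=1$.

In particular, the Picard group of $X$ has no torsion. Every automorphism preserves $K_X$ and therefore preserves $\pi^*\mathcal O(1)$. As $d_i\ge2$, all sections of this bundle come from $\mathbb P^n$. So the automorphism descends to a projective transformation preserving $B$. The $B_i$ are independent generic hypersurfaces of degree at least $4$. No two of them are projectively equivalent, and none has a nontrivial projective automorphism (see \cite{Po}). Thus the transformation is the identity, and the automorphism lies in $G$.

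Let $n=1$. Then $B$ consists of $b=2d\ge6$ points, and their cross-ratios generate a field of transcendence degree $b-3$. Suppose that $A=\Aut X$ is larger than $G$. Let $b'$ be the number of branch points of $X\to X/A\simeq\mathbb P^1$; since $X$ has genus at least $2$, $b'\ge3$. The Riemann--Hurwitz formula gives
$$
|G|(b/2-2)\ge|A|(b'/2-2),
$$
so $b'<b$. The covering $X/G\to X/A$ is unramified outside these $b'$ points, and $B$ lies over them. Hence the pair $(X/G,B)$ is defined over an algebraically closed field of transcendence degree at most $b'-3$, a contradiction.
\end{proof}

For $\varepsilon\in\{\pm1\}^k$, define a real structure on $X$ by
$$
c_\varepsilon(x,u_1,\dots,u_k)=(\bar x,\varepsilon_1\bar u_1,\dots,\varepsilon_k\bar u_k).
$$
The next statement is the analogue for $X$ of the sign rule in \cite[Section 2]{KK}.

\begin{prop}\label{signs}
The $2^k$ real structures $c_\varepsilon$ define pairwise distinct real forms, and $X$ has no other real forms. If $\varepsilon_if_i(x)>0$ for all $i$ at some point $x\in\mathbb{RP}^n$, then $c_\varepsilon$ has real points.
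\end{prop}

\begin{proof}
By Lemma \ref{aut}, the $c_\varepsilon$ are all the anti-holomorphic elements of $\Kl X$, and they commute with $\Aut X$. Over a point $x$ as in the statement, $u_i$ is real if $\varepsilon_i=1$ and purely imaginary if $\varepsilon_i=-1$. So $c_\varepsilon$ fixes each point of $\pi^{-1}(x)$.
\end{proof}

\subsection{Example with many nonempty real forms}

\begin{ex}\label{exone}
For any $n\ge1$ and $h\ge2$, there is a canonically polarized $n$-fold $X$, simply connected if $n\ge2$, with
$$
\nu^+(X)=\nu(X)=2^{nh},\qquad\vol X\le(2n)^n\,4^{nh}.
$$
\end{ex}

Let $\varphi(t)=2t^2-1$, and let $p_j$, $1\le j\le h$, be the $(j+1)$-st iterate of $\varphi$. It has degree $2^{j+1}$. The map $\varphi$ takes each of the intervals $(-1,0)$ and $(0,1)$ onto $(-1,1)$. Choosing inverse images successively, we see that every sequence of $h$ signs is the sequence of signs of $p_1(t),\dots,p_h(t)$ for some $t\in(-1,1)$.

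Consequently, the $k=nh$ forms
$$
x_0^{2^{j+1}}\,p_j(x_i/x_0),\qquad1\le i\le n,\quad1\le j\le h,
$$
take all $2^k$ combinations of nonzero signs on $\mathbb{RP}^n$. This property is open. Perturb all the coefficients of these forms slightly so that they become algebraically independent, and apply the construction of subsection \ref{coverings}. Proposition \ref{signs} gives the number of real forms. Since $d<n2^{h+1}$, formula (\ref{volume}) gives the bound on the volume.

\subsection{Example with many real forms in total}

\begin{ex}\label{extwo}
For any $n\ge1$ and $k\ge2$, there is a canonically polarized $n$-fold $X$ with
$$
\nu(X)\ge2^k,\qquad\vol X=n!\,2^{n+k}(k-1).
$$
\end{ex}

Apply the construction of subsection \ref{coverings} to $\mathbb P^1$ with $d_1=\dots=d_k=2$. We obtain a curve $\Gamma$ with $2^k$ real forms $c_\varepsilon$ and of genus $g>2$, where $2g-2=2^{k+1}(k-1)$. Let $F$ be the product of $n-1$ copies of a real curve of genus $2$, with the product real structure $c_F$. Then $X=\Gamma\times F$ has the stated volume.

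Every morphism $F\to\Gamma$ is constant, so every automorphism of $X$ descends to $\Gamma$. Hence the real structures $c_\varepsilon\times c_F$ are pairwise non-conjugate.

\subsection{The orders of growth}

\begin{thm}\label{growth}
Fix $n\ge1$. For all sufficiently large $v$, the maximal values of $\nu^+(X)$, $\nu(X)$, and $\beta(X)$ over the canonically polarized $n$-folds with $K_X^n\le v$ lie between two positive constant multiples of
$$
\sqrt v,\qquad\frac v{\log v},\qquad\text{and}\qquad v,
$$
respectively. The constants depend only on $n$.
\end{thm}

\begin{proof}
The upper bounds follow from Theorems \ref{nonempty} and \ref{all}. For the first two lower bounds, take in Examples \ref{exone} and \ref{extwo} the largest $h$ with $(2n)^n4^{nh}\le v$ and the largest $k$ with $n!\,2^{n+k}(k-1)\le v$.

For the third one, a single real structure is enough. Let $p$ be a polynomial of degree $l>n+2$ with $l$ distinct real roots. For small $\delta>0$, the hypersurface
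$$
p(x_1)^2+\dots+p(x_{n+1})^2=\delta
$$
has $l^{n+1}$ spherical real components. They survive a small perturbation to a nonsingular hypersurface of degree $2l$ in $\mathbb P^{n+1}$. The latter is canonically polarized and has volume less than $(2l)^{n+1}$. Take the largest $l$ with $(2l)^{n+1}\le v$.
\end{proof}

\section{Final remarks}

\subsection{Large automorphism groups}
By Theorem \ref{nonempty}($ii$), a canonically polarized $n$-fold with $|\Aut X|\ge\delta\vol X$ has at most $C/\delta$ real forms with real points, however large its volume is. Combining the same statement with (\ref{trivial}), we also get
$$
\nu^+(X)\,\nu(X)\le C\vol X.
$$
In particular, if $\nu(X)$ has the largest possible order, $\vol X/\log\vol X$, then only $O(\log\vol X)$ of the real forms have real points.

\subsection{On the index}
The index enters only through Theorem \ref{kollar}, in the proof of Lemma \ref{euler}. Theorem \ref{all} does not depend on it. Hence $v/\log v$ is the exact order of growth of $\nu$ for all varieties of general type of a given dimension. We do not know whether the constant in Theorem \ref{nonempty} can be made independent of the index when $n\ge3$. Nor have we tried to find the best constants; ours depend on the number $m(n)$ of Theorem \ref{hmx}.

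\subsection{Simply connected varieties}
By Example \ref{exone}, for $n\ge2$ the order $\sqrt v$ for $\nu^+$ is attained on simply connected varieties. For $\nu$, the coverings of subsection \ref{coverings} with $d_1=\dots=d_k=2$ are simply connected examples giving the order $v/(\log v)^n$. So, in the simply connected case, the maximal total number of real forms has order between $v/(\log v)^n$ and $v/\log v$, and we leave its exact order open.

\end{document}
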